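\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem*{PB}{Proposition B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\makeatletter\let\c@subsection\c@thm\makeatother

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\pis}{\pi_{\ast}}
\newcommand{\Pa}{$\Pi$-algebra}
\newcommand{\pas}{$\Delta$-simplicial}
\newcommand{\Gs}{G_{\ast}}
\newcommand{\Ad}{A_{\bullet}}
\newcommand{\Aud}{A^{\Delta}_{\bullet}}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\K}{\mathbf K}
\newcommand{\N}{\mathbf N}
\newcommand{\T}{\mathbf T}
\newcommand{\U}{\mathbf U}
\newcommand{\V}{\mathbf V}
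\newcommand{\W}{\mathbf W}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bS}[1]{\mathbf S^{#1}}
\newcommand{\Td}{\T_{\bullet}}
\newcommand{\Ud}{\U_{\bullet}}
\newcommand{\Vd}{\V_{\bullet}}
\newcommand{\Zd}{\Z_{\bullet}}
\newcommand{\mreal}[1]{\|{#1}\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Delooping by homotopy operations]{Delooping $H$-groups by homotopy
operations: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blanc's characterization of loop spaces among
$H$-groups in terms of higher homotopy operations. The main simplification is
that degeneracies are adjoined freely to a rectified resolution, rather than
constructed inside it. The statement needs one correction: the original
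operations yield only a homotopy equivalence between $\X$ and a loop space, and
a further family of operations, with values in $\pis\X$, is needed to obtain an
$H$-equivalence. An example shows that this family cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}\label{cint}

A loop space is a group up to homotopy, or $H$-group, but not every $H$-group
arises in this way. The classical recognition theorems ask for higher
homotopies on the multiplication (see \cite{Sug,Sta,May}). In \cite{BlaL}, Blanc
proposed a criterion in terms of operations on homotopy groups instead.

The multiplication of an $H$-group $\X$ makes the shifted groups
$\Gs=\pi_{\ast-1}\X$ into a \Pa, written $\Omega^{-1}\pis\X$. Two families of
higher homotopy operations are then defined in \cite[\S 6]{BlaL}, following
\cite{BlaHH}. Family I obstructs the realization of $\Gs$ by a space $\Y$, and
family II obstructs the realization of the resulting isomorphism
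$\pis\Omega\Y\cong\pis\X$ by a map. Theorem A of \cite{BlaL} asserts that $\X$
is $H$-equivalent to a loop space precisely when these two families vanish
coherently.

The argument given there ends with a homotopy equivalence $\Omega\Y\simeq\X$,
which is not shown to be an $H$-map. In fact the assertion is false as printed,
by Proposition B below. We therefore add a family III, of the same kind as II and
also with values in $\pis\X$, and prove:

\begin{TA}[Theorem \ref{tmain} below]
Let $\X$ be an $H$-group, and fix any free simplicial resolution of
$\Omega^{-1}\pis\X$.
\begin{enumerate}
\item[(a)] $\X$ is $H$-equivalent to a loop space if and only if the operations
of families \textup{I}, \textup{II} and \textup{III} vanish coherently.
\item[(b)] Families \textup{I} and \textup{II} vanish coherently if and only if
there is a homotopy equivalence $\Omega\Y\to\X$ which induces an isomorphism of
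\Pa s $\pis\Y\cong\Omega^{-1}\pis\X$. Every $H$-equivalence has this property.
\end{enumerate}
\end{TA}

\begin{PB}[Proposition \ref{pex} below]
There is a connected $H$-group for which families \textup{I} and \textup{II}
vanish coherently, but which is not $H$-equivalent to a loop space.
\end{PB}

Thus (a) is Blanc's theorem with its full conclusion, for the corrected list of
operations. Part (b) concerns his operations unchanged: it contains the ``only
if'' half of his statement, and the equivalence that his proof constructs. No
connectivity or finiteness assumption is made.

The proof in \cite{BlaL} quotes two obstruction theories from \cite{BlaHH}. The
first gives a simplicial space without degeneracies. This is made Reedy fibrant,
and degeneracies are then built in it by an inductive lifting argument, which
uses a splitting lemma for free \Pa s and minimal complexes. Our observation is
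that this construction is unnecessary. If degeneracies are adjoined
\emph{freely} to a \pas\ resolution by spheres, the realization is unchanged, and
the result is still a resolution, for a formal reason (Lemma \ref{lfree}).
Rectification takes one mapping cylinder in each dimension, so nothing need be
quoted from \cite{BlaHH} or \cite{BlaL}. Beyond textbook homotopy theory, the
proof of Theorem A uses only the classical Facts \ref{fjames} and \ref{fsimp}.

Several ingredients have earlier sources. The delooped \Pa\ and families I and II
are Blanc's. The functor that adjoins degeneracies goes back to \cite{RS}; it
occurs in \cite[\S 6]{BlaL} as a tool in the lifting argument, and in \cite{ERW}
as a means of passing between simplicial and \pas\ spaces. The formulas of
Lemmas \ref{lrect} and \ref{ltrans} are special cases of constructions of
Boardman and Vogt \cite{BV}, whose relation to higher operations is explained in
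\cite{BM}. Among later treatments, \cite{BlaCW} shows that every free resolution
of a realizable \Pa\ is realizable, and gives a different criterion for a space
with no given multiplication to be a loop space; \cite{BJT} studies the
realization obstructions for \Pa s, recovering degeneracies from a CW basis.
Neither CW bases nor Stover's resolutions \cite{Sto}, both used in
\cite{BlaCW}, are needed here. Operations which compare two maps, as family III
does, also appear in \cite{BJT2}. We know of no earlier version of Proposition B.

\subsection{notation and conventions}
Spaces are compactly generated, well-pointed, and of the homotopy type of CW
complexes (except for the auxiliary limits in Proposition \ref{pres}). Maps and
homotopies are pointed unless called free. We write $D\ltimes\W$ for
$D_{+}\wedge\W$, and $\mu$ for the multiplication of the Moore loop space
$\Omega\Y$. An \emph{$H$-group} $\langle\X,m\rangle$ is a homotopy-associative
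$H$-space with a strict unit and a homotopy inverse, and $[-,-]_{H}$ denotes
homotopy classes of $H$-maps. Unless otherwise stated, a \emph{wedge of spheres}
is a space homotopy equivalent to a wedge of spheres of positive dimensions.

A \emph{\pas} object is a simplicial object without degeneracies, and $\Aud$ is
the one underlying a simplicial object $\Ad$. The realization $\mreal{\Vd}$ of a
\pas\ space is the quotient of $\bigvee_{n}\Delta^{n}\ltimes\V_{n}$ by the face
relations.

\subsection{organization}
Section \ref{cpa} constructs the delooped \Pa, and section \ref{cres} treats
resolutions by spheres. In section \ref{crect} we define the operations and prove
Theorem A. Section \ref{cex} contains the example.

\section{\Pa s and their delooping}\label{cpa}

\begin{defn}
A \emph{\Pa} $\Gs$ is a contravariant functor from the homotopy category of
wedges of spheres to pointed sets which takes wedges to products. Its value on
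$\bS{k}$ is a group $G_{k}$. The basic example is $\pis\Z=[-,\Z]$.

The \emph{free} \Pa s are the $\pis\W$, for $\W$ a wedge of spheres. For such
$\W$ we have $[\W,\Z]=\Hom(\pis\W,\pis\Z)$, and $\pis$ takes wedges of such
spaces to coproducts.
\end{defn}

\begin{fact}[\cite{Jam}, {\cite[Ch.\ VII]{Wh}}]\label{fjames}
For connected $\B$, the inclusion $i:\B\to\Omega\Sigma\B$ extends to an
$H$-equivalence from the James monoid $J\B$. If $\tilde H_{\ast}(\B;\ZZ)$ is
free, then $H_{\ast}(J\B;\ZZ)$ is the tensor algebra on it.
\end{fact}

For any map $\beta:\B\to\X$ to an $H$-space, the formula
\[
\hat\beta(b_{1},\dots,b_{r})=
(\cdots(\beta(b_{1})\cdot\beta(b_{2}))\cdots)\cdot\beta(b_{r})
\]
defines an extension $\hat\beta:J\B\to\X$. Taking $\beta=id$ shows that a
connected $H$-space $\X$ is a homotopy retract of $\Omega\Sigma\X$.

The following is well known for connected $\B$. We prove it by the standard
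device of splitting $J\B$ after one suspension.

\begin{lemma}\label{ljames}
If $\X$ is an $H$-group and $\B$ is a wedge of spheres of dimensions $\geq0$,
then $i^{\ast}:[\Omega\Sigma\B,\X]_{H}\to[\B,\X]$ is a bijection.
\end{lemma}

\begin{proof}
Let $\B$ be connected. We may then assume $\X$ connected, and replace
$\Omega\Sigma\B$ by $J\B$. Let $q:\D\to\E$ be either of the product maps
\[
\bigvee_{r\geq1}\B^{r}\to J\B,\qquad
\bigvee_{r,s\geq1}\B^{r}\times\B^{s}\to J\B\times J\B .
\]
Then $H_{\ast}\E$ is free, $q$ is onto in homology, and $\Sigma\D$ is a simply
connected wedge of spheres. Choosing spherical classes in $\Sigma\D$ which map to
a basis of $\tilde H_{\ast}\Sigma\E$, we see that $\Sigma q$ has a right homotopy
inverse. So for $u,v:\E\to\X$, the relation $uq\simeq vq$ implies
$\Sigma u\simeq\Sigma v$, and hence $u\simeq v$, since $\X$ is a retract of
$\Omega\Sigma\X$.

On $\B^{r}\times\B^{s}$, the maps $\hat\beta(xy)$ and
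$\hat\beta(x)\cdot\hat\beta(y)$ are two bracketings of the same product. Hence
$\hat\beta$ is an $H$-map. Any $H$-map extending $\beta$ is homotopic to
$\hat\beta$ on each $\B^{r}$, and hence on $J\B$.

In general write $\B=S\vee\C$, with $S$ discrete and $\C$ connected, and let $F$
be the free group $\pi_{1}\Sigma\B$. The universal cover of $\Sigma\B$ shows that
the base component of $\Omega\Sigma\B$ is
$\N\simeq\Omega\Sigma(\bigvee_{c\in F}\C_{c})$, where $\C_{c}\to\N$ is the
conjugate of $\C\to\N$ by $c$. As a group in the homotopy category,
$\Omega\Sigma\B$ is the semidirect product of $\N$ and $F$. So an $H$-map to $\X$
amounts to a homomorphism $v:F\to\pi_{0}\X$ together with an $H$-map $u:\N\to\X$
which carries conjugation by $c$ to conjugation by $v(c)$, up to homotopy. By the
connected case, $u$ is given by arbitrary classes $u_{c}\in[\C_{c},\X]$, and the
condition says that $u_{c}=v(c)u_{1}v(c)^{-1}$. The pairs $(v,u_{1})$ are just
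the elements of $[\B,\X]$.
\end{proof}

\begin{defn}\label{ddeloop}
The \emph{delooping} $\Gs=\Omega^{-1}\pis\X$ is the functor
$\W\mapsto[\Omega\W,\X]_{H}$. By Lemma \ref{ljames} it is a \Pa, with
$G_{k}=\pi_{k-1}\X$.
\end{defn}

For connected $\B$, a map $\alpha:\Sigma\B'\to\Sigma\B$ acts on
$\beta\in[\B,\X]$ by $\hat\beta\circ\Omega\alpha\circ i$, which is the derived
composition of \cite[\S 3]{BlaL}. A suspension $\Sigma\alpha'$ acts by composition
with $\alpha'$. Consequently an isomorphism of \Pa s $\theta:\pis\Y\to\Gs$ gives,
by a shift of degrees, an isomorphism of \Pa s $\phi:\pis\Omega\Y\to\pis\X$, as
well as an isomorphism on $\pi_{0}$.

\begin{defn}\label{dprim}
A \emph{primary delooping} of $\X$ is a homotopy equivalence $f:\Omega\Y\to\X$,
with $\Y$ connected, such that the bijections
$\pi_{k}\Y=\pi_{k-1}\Omega\Y\xrightarrow{f_{\ast}}G_{k}$ form an isomorphism of
\Pa s.
\end{defn}

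Every $H$-equivalence $f:\Omega\Y\to\X$ is a primary delooping, because
$u\mapsto f\circ\Omega u$ is then a natural map
$[\W,\Y]\to[\Omega\W,\X]_{H}$.

\section{Resolutions by spheres}\label{cres}

\begin{defn}
A simplicial \Pa\ $\Ad$ is \emph{free} if the $A_{n}$ are free on sets of
generators which are preserved by the degeneracies. It is a \emph{free
resolution} of $\Gs$ if it also has an augmentation $\Ad\to\Gs$ which is a weak
equivalence to the constant object in each degree. Every \Pa\ has one.

A \emph{resolution by spheres} of a connected space $\Z$ is an augmented \pas\
space $\Zd\to\Z$ consisting of wedges of spheres, such that $\pis\Zd\to\pis\Z$
underlies a free resolution.
\end{defn}

\begin{fact}\label{fsimp}
We shall use the following standard results.
\begin{enumerate}
\item[(i)] Simplicial \Pa s form a model category, whose weak equivalences and
fibrations are those of the underlying simplicial sets in each degree
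\cite[II, \S 4]{QuH}.
\item[(ii)] For a simplicial set $K$, the map $\mreal{K^{\Delta}}\to|K|$ of
unpointed realizations is a homotopy equivalence (\cite[\S 2]{RS},
\cite[App.\ A]{Seg}).
\item[(iii)] For a simplicial connected space $\Zd$ whose degeneracies are closed
cofibrations, there is a first quadrant spectral sequence
$E^{2}_{s,t}=\pi_{s}\pi_{t}\Zd\Rightarrow\pi_{s+t}|\Zd|$, whose edge map is
induced by $\Z_{0}\to|\Zd|$ (\cite{QuS}, \cite[Thm.\ B.5]{BF}).
\end{enumerate}
\end{fact}

\subsection{free degeneracies}
In any category with coproducts, the functor $(-)^{\Delta}$ has a left adjoint
$L$, with
\[
(LV)_{n}=\coprod_{[n]\twoheadrightarrow[k]}V_{k}.
\]
The coproduct is over order-preserving surjections, and the degeneracies are
inclusions of summands. For spaces we have $|L\Vd|=\mreal{\Vd}$, since the two
sides have the same right adjoint; likewise for sets.

\begin{lemma}\label{lfree}
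If $\Ad$ is a free simplicial \Pa, the counit $L(\Aud)\to\Ad$ is a weak
equivalence.
\end{lemma}

\begin{proof}
Write $\Phi=L((-)^{\Delta})$; this functor preserves colimits. On simplicial sets
it preserves inclusions, and $\Phi K\to K$ is a weak equivalence by Fact
\ref{fsimp}(ii). Let $F_{k}$ send a set to the free \Pa\ which it generates in
degree $k$. Applied dimensionwise, $F_{k}$ commutes with $\Phi$, since it
preserves coproducts, and it is a left Quillen functor by Fact \ref{fsimp}(i).
Hence $\Phi F_{k}K\to F_{k}K$ is a weak equivalence of cofibrant objects for every
$K$, and $\Phi F_{k}$ takes inclusions to cofibrations.

Since $\Ad$ is free, $\sk_{n}\Ad$ is obtained from $\sk_{n-1}\Ad$ by a pushout
along a coproduct of maps $F_{k}\partial\Delta[n]\to F_{k}\Delta[n]$, one for each
nondegenerate generator. By the gluing lemma and induction,
$\Phi\sk_{n}\Ad\to\sk_{n}\Ad$ is a weak equivalence for all $n$. Now pass to the
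colimit.
\end{proof}

\begin{prop}\label{preal}
Let $\Ad\to\Gs$ be a free resolution, and $\Vd$ a \pas\ space consisting of wedges
of spheres, with $\pis\Vd=\Aud$. Then $\V_{0}\to\mreal{\Vd}$ induces an
isomorphism $\Gs\cong\pis\mreal{\Vd}$. In particular, $\mreal{\Zd}\to\Z$ is a
homotopy equivalence for any resolution by spheres.
\end{prop}

\begin{proof}
Since $\pis$ takes wedges of wedges of spheres to coproducts,
$\pis L\Vd=L(\Aud)$. By Lemma \ref{lfree} this is weakly equivalent to the
constant object $\Gs$. So the spectral sequence for $L\Vd$ is concentrated in the
column $s=0$, and gives $\Gs\cong\pis|L\Vd|=\pis\mreal{\Vd}$. This is a map of
\Pa s because its composite with the surjection $A_{0}\to\Gs$ is one.
\end{proof}

The converse is the \pas\ form of \cite[Theorem A]{BlaCW}. In the absence of
degeneracies it follows by the usual induction on matching objects.

\begin{prop}\label{pres}
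For connected $\Z$ and any free resolution $\Ad\to\pis\Z$, there is a resolution
by spheres $\Zd\to\Z$ with $\pis\Zd\cong\Aud$ over $\pis\Z$.
\end{prop}

\begin{proof}
Put $\Z_{-1}=\Z$ and $A_{-1}=\pis\Z$. For a finite ordered simplicial complex $K$,
let $\Z(K)$ be the space of families $(z_{\sigma}\in\Z_{\dim\sigma})$ compatible
with the face maps, where $\sigma$ runs over the simplices of $K$, including the
empty one. Define $A(K)$ in the same way. Suppose that $\Zd$ has been constructed
in dimensions $<n$, and that
\begin{equation}\label{ematch}\tag{$\ast$}
\Z(K)\text{ is connected and }\pis\Z(K)\xrightarrow{\ \cong\ }A(K)
\end{equation}
whenever $\dim K<n$. For $n=0$ this is trivial.

The map $A_{n}\to A(\partial\Delta^{n})$ is onto, because $\Ad\to\pis\Z$ is in
each degree a surjective weak equivalence of simplicial groups, hence a trivial
Kan fibration. Realize it by a map from a wedge of spheres to
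$\Z(\partial\Delta^{n})$. Factor this as a trivial cofibration followed by a Serre
fibration $\Z_{n}\to\Z(\partial\Delta^{n})$. This defines $\Z_{n}$ and its faces.

If $K$ is obtained from $K'$ by adding an $n$-simplex, then
$\Z(K)=\Z(K')\times_{\Z(\partial\Delta^{n})}\Z_{n}$, and similarly for $A(K)$.
This is a homotopy pullback in which one map is onto on all homotopy groups, so
by the Mayer--Vietoris sequence \eqref{ematch} passes from $K'$ to $K$. Thus
\eqref{ematch} holds for $\dim K\leq n$.
\end{proof}

\section{Rectification and higher operations}\label{crect}

Fix an $H$-group $\X$ and a free resolution $\Ad\to\Gs=\Omega^{-1}\pis\X$. Choose
wedges of spheres $\W_{n}$ with $\pis\W_{n}=A_{n}$. The faces of $\Ad$ determine
homotopy classes $d_{i}\in[\W_{n},\W_{n-1}]$.

\subsection{coherent vanishing}\label{scv}
Let $D$ be a $k$-disc, $k\geq1$, and $\W$ a wedge of spheres. Since $\W$ is a
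suspension, there is a splitting
$\partial D\ltimes\W\simeq\Sigma^{k-1}\W\vee\W$ under which the projection to $\W$
collapses the first summand. The cofibration $\partial D\ltimes\W\to D\ltimes\W$
is equivalent to this projection. So a map $u:\partial D\ltimes\W\to\Z$ extends
over $D\ltimes\W$ if and only if its first component
\[
o(u)\in[\Sigma^{k-1}\W,\Z]
\]
is null. The set $[\Sigma^{k-1}\W,\Z]$ is a product of homotopy groups of $\Z$.

Each family below is a sequence of such extension problems, in which the boundary
map $u$ is assembled from earlier extensions. The \emph{higher homotopy operation}
attached to a problem is the set of classes $o(u)$ obtained as the earlier
extensions vary. The operations \emph{vanish coherently} if all of them vanish for
one compatible system of choices, the extension chosen at each stage being the one
used at all later stages. We call such a system a \emph{solution}. Family II is
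formed from a solution of I, and family III from solutions of I and II.

\subsection{family I}\label{sone}
For an iterated face operator $\delta$ from dimension $n$ to dimension $l<n$, let
$P(\delta)$ be the space of words
\[
\delta_{1}\circ_{t_{1}}\delta_{2}\circ_{t_{2}}\dots\circ_{t_{r-1}}\delta_{r}
\qquad(0\leq t_{j}\leq1),
\]
where $\delta=\delta_{1}\cdots\delta_{r}$ is a factorization into non-identity
face operators, subject to the relation $\gamma\circ_{0}\gamma'=\gamma\gamma'$.
Its boundary consists of the words in which some $t_{j}=1$. This is the
permutohedron of dimension $k=n-l-1$ used in \cite[\S 6]{BlaL}, in cubical
coordinates (cf.\ \cite{BM}). Indeed, both are cones on their boundaries, and
both boundaries are glued in the same way from the products
$P(\delta_{1})\times\dots\times P(\delta_{r})$ with $r\geq2$.

Family I asks for maps $g:P(\delta)\ltimes\W_{n}\to\W_{l}$, written
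$(v,w)\mapsto g(v)w$, such that $g(d_{i})$ lies in the class $d_{i}$ and
\[
g(u\circ_{1}v)=g(u)\,g(v).
\]
These are the compatible collections of \cite{BlaL}. The displayed condition
prescribes $g$ on $\partial P(\delta)\ltimes\W_{n}$, so the operations lie in
$[\Sigma^{k-1}\W_{n},\W_{l}]$. They are automatically zero for $k=1$.

\begin{lemma}\label{lrect}
A solution $g$ of family \textup{I} determines a \pas\ space $\Vd$, with $\W_{l}$
a deformation retract of $\V_{l}$ and $\pis\Vd=\Aud$.
\end{lemma}

\begin{proof}
Let $\E_{l}$ be the wedge of the spaces $P(\delta)\ltimes\W_{n}$, over all
non-identity face operators $\delta$ with target $l$, modulo
$(u\circ_{1}v,w)\sim(u,g(v)w)$. Let $\V_{l}$ be the reduced mapping cylinder of
$g:\E_{l}\to\W_{l}$. Its points are the $w\in\W_{l}$ and the triples $(t,v,w)$,
with $(1,v,w)=g(v)w$. Set
\[
d_{i}(w)=(0,d_{i},w),\qquad d_{i}(t,v,w)=(0,\,d_{i}\circ_{t}v,\,w).
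\]
These formulas respect the identifications. We have $d_{i}d_{j}(w)=(0,d_{i}d_{j},w)$
and $d_{i}d_{j}(t,v,w)=(0,(d_{i}d_{j})\circ_{t}v,w)$, so the simplicial identities
hold. On $\W_{l}$, the face map $d_{i}$ is homotopic along the cylinder to
$g(d_{i})$.
\end{proof}

\begin{lemma}\label{ltrans}
Let $\Zd$ be a \pas\ space consisting of wedges of spheres, with $\pis\Zd=\Aud$.
Then family \textup{I} has a solution for which there is a \pas\ map
$\psi:\Vd\to\Zd$ inducing the identity of $\Aud$.
\end{lemma}

\begin{proof}
For each $n$ choose $a:\W_{n}\to\Z_{n}$ inducing the identity of $A_{n}$, a
homotopy inverse $b$, and a homotopy $H_{t}$ from $H_{0}=id$ to $H_{1}=ab$. For a
word $v=\delta_{1}\circ_{t_{1}}\dots\circ_{t_{r-1}}\delta_{r}$, form the composite
$\tilde v=\delta_{1}H_{t_{1}}\delta_{2}\cdots H_{t_{r-1}}\delta_{r}$ in $\Zd$. Put
\[
g(v)=b\,\tilde v\,a,\qquad\psi(w)=a(w),\qquad
\psi(t,v,w)=H_{t}\,\tilde v\,a(w).
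\]
Since $H_{0}=id$, these respect the relation for $\circ_{0}$, and $\psi$ commutes
with faces. Since $H_{1}=ab$, we have $g(u\circ_{1}v)=g(u)g(v)$, and $\psi$
respects the identifications in $\V_{l}$.
\end{proof}

\subsection{families II and III}\label{stwo}
Given a solution of family I, put $\Y=\mreal{\Vd}$. Proposition \ref{preal} gives
an isomorphism $\theta:\pis\Y\to\Gs$, and hence $\phi:\pis\Omega\Y\to\pis\X$.
Assume for now that $\X$ is connected, so that $\Omega\Y$ is too. Choose any
resolutions by spheres $\Ud\to\Omega\Y$ and $\Td\to\Omega\Y\times\Omega\Y$; they
exist by Proposition \ref{pres}. By Proposition \ref{preal} they give homotopy
equivalences
\[
\eps:\mreal{\Ud}\to\Omega\Y,\qquad\eta:\mreal{\Td}\to\Omega\Y\times\Omega\Y .
\]
Choose $e:\U_{0}\to\X$ realizing
$\pis\U_{0}\to\pis\Omega\Y\xrightarrow{\phi}\pis\X$.

Family II asks for maps $h_{n}:\Delta^{n}\ltimes\U_{n}\to\X$, with $h_{0}=e$, such
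that $h_{n}$ is $h_{n-1}\circ(id\ltimes d_{i})$ on the $i$-th face of
$\Delta^{n}$. These are the compatible sequences of \cite[\S 6]{BlaL}, and the
operations lie in $[\Sigma^{n-1}\U_{n},\X]$. A solution is the same thing as a map
$h:\mreal{\Ud}\to\X$ extending $e$. It determines
$f\simeq h\eps^{-1}:\Omega\Y\to\X$.

Family III asks for maps $k_{n}:(I\times\Delta^{n})\ltimes\T_{n}\to\X$, compatible
with faces in the same way, which are given by $f\mu\eta$ at $0\in I$ and by
$m(f\times f)\eta$ at $1\in I$. The operations lie in $[\Sigma^{n}\T_{n},\X]$. A
solution is the same thing as a homotopy $f\mu\eta\simeq m(f\times f)\eta$. Since
$\eta$ is an equivalence, one exists if and only if $f$ is an $H$-map.

\subsection{the non-connected case}\label{snc}
In general we form family II for the base components, so that a solution gives
$f_{0}:(\Omega\Y)_{0}\to\X_{0}$. For each $c\in G_{1}$ choose points
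$y_{c}\in\Omega\Y$ and $x_{c}\in\X$ in the corresponding components, using the base
points for $c=1$. Translation by these points identifies each component with the
base component, up to homotopy, and we extend $f_{0}$ to $f:\Omega\Y\to\X$ by
$f(y\cdot y_{c})\simeq f_{0}(y)\cdot x_{c}$. An $H$-map which induces $\theta$ on
$\pi_{0}$ is homotopic to this extension of its own restriction.

Both $f\mu$ and $m(f\times f)$ send the component $(c,c')$ to the component $cc'$.
After translation they give two maps
$(\Omega\Y)_{0}\times(\Omega\Y)_{0}\to\X_{0}$. Free and pointed homotopy classes
of such maps agree, since $\X_{0}$ is a connected $H$-space, so we may take both to
be pointed. Family III consists of the operations of \S\ref{stwo} for all these
pairs of maps. Again it has a solution if and only if $f$ is an $H$-map.

\begin{thm}\label{tmain}
Let $\X$ be an $H$-group. For any choice of $\Ad$ and of the spaces $\W_{n}$:
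\begin{enumerate}
\item[(a)] $\X$ is $H$-equivalent to a loop space if and only if families
\textup{I}, \textup{II} and \textup{III} vanish coherently;
\item[(b)] $\X$ has a primary delooping if and only if families \textup{I} and
\textup{II} vanish coherently.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose I and II have solutions. The resulting map $f:\Omega\Y\to\X$ induces
$\phi$, since $h$ extends $e$ and $\pis\U_{0}\to\pis\Omega\Y$ is onto. Hence $f$ is
a homotopy equivalence, and a primary delooping. If III also has a solution, $f$ is
an $H$-equivalence.

Conversely, let $f':\Omega\Z\to\X$ be a primary delooping, inducing
$\theta':\pis\Z\cong\Gs$. Regard $\Ad$ as a resolution of $\pis\Z$ by means of
$\theta'$. Proposition \ref{pres} and Lemma \ref{ltrans} give a solution of I and
maps $\Vd\to\Zd\to\Z$. These induce $j:\Y\to\Z$ with $\theta'j_{\ast}=\theta$, so
$j$ is a homotopy equivalence and $f=f'\circ\Omega j$ induces $\phi$. Therefore
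$f\eps|_{\U_{0}}$ and $e$ agree on $\pis$, and so are homotopic. By homotopy
extension, $f\eps$ is homotopic to a map $h$ extending $e$. This solves II.

Finally, if $\X$ is $H$-equivalent to a loop space, take $f'$ to be an
$H$-equivalence. Then $f$ is an $H$-map, and it is the map determined by $h$, up to
homotopy. So III has a solution as well.
\end{proof}

\begin{remark}
It follows that a space is homotopy equivalent to a loop space if and only if it
has some $H$-group structure for which Blanc's families I and II vanish coherently.
\end{remark}

\section{The need for the third family}\label{cex}

Families I and II depend on the multiplication of $\X$ only through the \Pa\
$\Omega^{-1}\pis\X$. We now deform a loop multiplication without changing this
\Pa.

Let $\B=K(\ZZ/3,1)$ and $\X=\B\times\bS{1}\times K(\ZZ,7)$, so that
\[
[\T,\X]=\tilde H^{1}(\T;\ZZ/3)\times\tilde H^{1}(\T;\ZZ)\times
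\tilde H^{7}(\T;\ZZ).
\]
Write $\partial:H^{1}(-;\ZZ/3)\to H^{2}(-;\ZZ)$ for the integral Bockstein. Since
$3\,\partial a=0$, the operation $a\mapsto(\partial a)^{3}$ is additive. Hence
\[
(a,b,c)\cdot(a',b',c')=(a+a',\ b+b',\ c+c'+(\partial a)^{3}\,b')
\]
is a natural group law on $[\T,\X]$, and so defines an $H$-group structure $m$ on
$\X$.

\begin{prop}\label{pex}
Families \textup{I} and \textup{II} vanish coherently for $\langle\X,m\rangle$, but
$\langle\X,m\rangle$ is not $H$-equivalent to a loop space.
\end{prop}

\begin{proof}
Omitting the term $(\partial a)^{3}b'$ gives the loop multiplication $m_{0}$ on
\[
\X\simeq\Omega\bigl(K(\ZZ/3,2)\times K(\ZZ,2)\times K(\ZZ,8)\bigr).
\]
If $\W$ is a wedge of spheres, $\Omega\W$ has free homology, so $\partial$ vanishes
on $H^{1}(\Omega\W;\ZZ/3)$. Thus a map $\Omega\W\to\X$ is an $H$-map for $m$ if and
only if it is one for $m_{0}$. The two multiplications therefore have the same
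delooped \Pa, and Theorem \ref{tmain}(b) gives the first assertion.

Let $a$ and $b$ be the fundamental classes of $\B$ and $\bS{1}$. The elements
$x=(a,0,0)$ and $y=(0,b,0)$ of $[\B\times\bS{1},\X]$ do not commute, because
$(\partial a)^{3}$ generates $H^{6}(\B;\ZZ)=\ZZ/3$, so that
$(\partial a)^{3}b\neq0$. We show that they would commute if
$\langle\X,m\rangle$ were $H$-equivalent to $\Omega\Y$, with $\Y$ connected.

Such a $\Y$ is the homotopy fiber of a $k$-invariant
\[
\kappa:\K=K(\ZZ/3,2)\times K(\ZZ,2)\to K(\ZZ,9),
\]
where we split $\pi_{2}\Y=\pi_{1}\X$ according to the factors of $\X$. The
inclusions of $\B$ and $\bS{1}$ in $\X$ are adjoint to a map
$u:\Sigma\B\vee\bS{2}\to\Y$. Since $H^{2}(\Sigma\B;\ZZ)=0$, the projection of $u$
to $\K$ extends to a product map $p=p_{1}\times p_{2}:\Sigma\B\times\bS{2}\to\K$.
The obstruction to extending $u$ to a lift of $p$ lies in
$H^{9}(\Sigma\B\times\bS{2},\Sigma\B\vee\bS{2};\ZZ)$. This group injects into
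$H^{9}(\Sigma\B\times\bS{2};\ZZ)$, and the obstruction maps to $p^{\ast}\kappa$.

Write $\kappa=\sum_{j}\kappa_{j}\times t^{j}$, where $t$ generates
$H^{2}(K(\ZZ,2);\ZZ)$ and $\kappa_{j}\in H^{9-2j}(K(\ZZ/3,2);\ZZ)$. Then
\[
p^{\ast}\kappa=p_{1}^{\ast}\kappa_{0}\times1+
p_{1}^{\ast}\kappa_{1}\times p_{2}^{\ast}t .
\]
The first term is zero because $p$ lifts over $\Sigma\B$. For the second we use
Cartan's computation \cite{Car}: if $\iota$ is the fundamental class and $\beta$
the mod $3$ Bockstein, then $H^{7}(K(\ZZ/3,2);\FF_{3})$ has basis
$\iota^{2}\beta\iota$, $P^{1}\beta\iota$, and $\beta P^{1}\beta\iota\neq0$. The
reduction of $\kappa_{1}$ is killed by $\beta$, as is $\iota^{2}\beta\iota$, so it
is a multiple of $\iota^{2}\beta\iota$. It therefore pulls back to zero on the
suspension $\Sigma\B$. Since $H^{7}(\Sigma\B;\ZZ)=\ZZ/3$ injects into mod $3$
cohomology, $p_{1}^{\ast}\kappa_{1}=0$.

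Thus $u$ extends over $\Sigma\B\times\bS{2}$. Looping the extension gives a
homomorphism
\[
[\B\times\bS{1},\Omega\Sigma\B]\times[\B\times\bS{1},\Omega\bS{2}]
\longrightarrow[\B\times\bS{1},\X]
\]
under which $x$ comes from the first factor and $y$ from the second. So $x$ and $y$
commute, a contradiction.
\end{proof}

\end{document}
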